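# The Matroid Prophet Inequality Fails for Reusable Resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Platforms that rely on volunteers use the same people repeatedly, and a central question is whether reuse weakens the guarantees available to an online policy. We show that the answer depends on whether a task stays with the volunteer who takes it.

If tasks can be handed off, the tasks in progress must be independent in a matroid. Our main theorem is that no constant-factor prophet inequality survives in this setting. With $L$ distinct task durations, there are instances on which every online policy earns an $O(1/\sqrt L)$ fraction of the clairvoyant's reward. This holds with independent two-point rewards, known durations, and two eligible volunteers per task. It also holds for graphic matroids. By contrast, the ratio for graphic matroids is $1/2$ without reuse, and at least $1/2$ with reuse under stationary arrivals. With $V$ volunteers, we place the optimal ratio between $\Omega(1/\log V)$ and $(\log V)^{-1/3+o(1)}$.

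If tasks cannot be handed off, reuse costs nothing. For the online volunteer notification problem of Manshadi and Rodilitz, the optimal ratio against the clairvoyant is exactly $1/(2-q)$, where $q$ is the minimum discrete hazard rate. Our policy uses one sample of the arrival sequence and never observes who is active. It also allows a volunteer's inactivity to depend on whether she won the task.

## 1. Introduction

A volunteer who takes a task today is lost to the platform only temporarily, as is a driver, a rental car, or a server. Manshadi and Rodilitz (2020) study this situation for a food recovery platform. Tasks arrive according to known time-varying distributions, each task is broadcast to a set of volunteers, and notified volunteers become inactive for a random time. Their policy earns a $\frac{1}{2-q}(1-\frac1e)$ fraction of what a clairvoyant earns.

In many Bayesian allocation problems, including matching and assortment planning, a constant guarantee for single-use resources carries over to reusable ones. We ask how far this principle extends.

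**Summary of Contributions:** We (i) prove that the principle fails for matroid constraints, already for matching with hand-offs, (ii) show that the loss in that setting is polylogarithmic, and (iii) determine the optimal ratio against the clairvoyant for volunteer notification.

**Upper Bound with Hand-Offs:** Suppose an accepted task must be staffed throughout its duration but may pass between eligible volunteers. Without reuse, this is a matroid selection problem, and Kleinberg and Weinberg (2012) give a ratio of $1/2$. With reuse, Theorem 3 shows that the ratio tends to zero. The bound applies to all online policies, and its benchmark is the clairvoyant itself rather than a relaxation.

The obstruction is cumulative. An online policy cannot keep its long tasks from occasionally competing for the same substitute, while the clairvoyant can. Each such conflict ties up a volunteer whom shorter tasks will need. We arrange for the conflicts of all $L$ time scales to fall on one small set of volunteers.

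**An Optimal Notification Policy:** Theorem 1 removes the factor $1-1/e$ from the guarantee against the clairvoyant, and the resulting ratio is tight. It also replaces the known arrival rates by a single sample. Manshadi and Rodilitz ask about weaker benchmarks than their linear program, and about inactivity that depends on responses. The theorem addresses both questions. The second is the harder one, because dropping one volunteer from a notification changes the future availability of the others. We handle this interaction with a fixed-point argument.

Section 2 reviews related work and Section 3 defines the models. Section 4 gives the policies, Section 5 proves the upper bounds, and Section 6 concludes. The proof of Theorem 3 does not depend on Section 4.

## 2. Related Work

**Reusable Resources:** Constant guarantees under time-varying arrivals are known for matching and task assignment (Dickerson et al. 2018, Sumita et al. 2022) and for assortments (Rusmevichientong et al. 2020, Feng et al. 2025). In these models a request keeps the resources it receives. Aminian et al. (2026) treat general feasibility constraints under stationary Poisson arrivals and obtain $1/2$ for weakly Rayleigh matroids, which include graphic matroids. Theorem 3 shows that no constant is possible without stationarity.

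**Matroid Prophet Inequalities:** Kleinberg and Weinberg (2012) prove the ratio $1/2$, and Feldman et al. (2016) give online contention resolution schemes for matroids. Baek and Ma (2019) combine interval conflicts with a matroid constraint on all accepted elements. Our matroid constrains only the elements that have not yet expired. Dughmi et al. (2023) obtain a superconstant loss by weakening independence to pairwise independence, whereas our rewards are mutually independent.

Avadhanula et al. (2023) introduce selection with expiring elements. They state a reduction from ordinary greedy contention resolution that would give a constant ratio for matroids. Theorem 3 is a counterexample to that conclusion.

Our construction uses the many-blocks example of Babaioff et al. (2007) and Kleinberg and Weinberg (2012). Shrinking the set of relevant servers from level to level is familiar from load balancing (Azar et al. 1995), as is laying out alternative futures one after another in time (Armon et al. 2003). The offline benefit of migration is studied by Karakostas and Kolliopoulos (2026) and Megow and Zondervan (2026). In our comparison, both the policy and the clairvoyant may migrate tasks.

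**Single-Sample Policies:** Cristi and Zhang (2026) and the preprint arXiv:2612.42074 obtain $1/2$ from one sample for single-use items and XOS valuations. Our policy uses the device of Cristi and Zhang of reshuffling past arrivals with their samples. The factor $1/(2-q)$ comes from the scaled-down policy of Manshadi and Rodilitz (2020). We add a linear program that tracks outcomes and a calibration step for interacting volunteers.

## 3. Model

There are $V$ volunteers and $T$ periods. Arrival and reward distributions have finite support.

### 3.1. Volunteer Notification

In period $t$ a task of type $\theta_t$ arrives. The types are independent across periods, and a null type represents no arrival. A type $s$ specifies a weight $w_s\ge0$ and response probabilities $p_{v,s}$.

The platform notifies a set of volunteers. Inactive volunteers ignore the notification, and each active notified volunteer $v$ responds independently with probability $p_{v,s}$. If anyone responds, the platform earns $w_s$. The task goes to the first responder in a priority order, drawn afresh from a distribution that may depend on $s$.

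An active notified volunteer therefore has an *outcome* $o\in\{\text{decline},\text{lose},\text{win}\}$. She next becomes active in period $t+Z$, where $Z\ge1$ is drawn afresh with tail $\bar G_{v,s,o}(k)=\mathbb P(Z>k)$. Everyone starts active. The model of Manshadi and Rodilitz has unit weights and a single distribution for $Z$.

**Definition 1 (Minimum Discrete Hazard Rate).** The parameter $q\in[0,1]$ is the largest number such that $\bar G_{v,s,o}(k)\le(1-q)\bar G_{v,s,o}(k-1)$ for all $v,s,o$ and $k\ge1$.

The *clairvoyant* knows $\theta=(\theta_1,\dots,\theta_T)$ and sees who is active. It does not foresee responses, priorities, or inactivity times. Let $\mathbf{OPT}$ be its optimal expected reward. A policy is *$c$-competitive* if its expected reward is at least $c\cdot\mathbf{OPT}$.

Let $\pi_{v,o}(s,U)$ be the probability that $v$ has outcome $o$ when $U$ is the set of active notified volunteers. It is zero if $v\notin U$. Among sets containing $v$, the winning probability $\pi_{v,\mathrm{win}}(s,U)$ can only decrease as $U$ grows. Put
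$$h_v(s,U,k)=\sum_o\pi_{v,o}(s,U)\,\bar G_{v,s,o}(k).$$

For a fixed sequence $\theta$, the following program chooses a probability distribution $y_t$ over sets $U\subseteq[V]$ for each period:
$$
\begin{aligned}
\mathbf{LP}(\theta)=\max_y\quad&\sum_{t}\sum_U y_{t,U}\,w_{\theta_t}\sum_v\pi_{v,\mathrm{win}}(\theta_t,U)\\
\text{s.t.}\quad&\sum_{\tau\le t}\sum_U y_{\tau,U}\,h_v(\theta_\tau,U,t-\tau)\le1\qquad\forall v,t.
\end{aligned}\tag{1}
$$

**Proposition 1 (Upper Bound on the Clairvoyant).** $\mathbf{OPT}\le\mathbb E[\mathbf{LP}(\theta)]$.

The proof is in Appendix A.

### 3.2. Hand-Offs and Matroid Constraints

In the *hand-off problem*, at most one task arrives per period. Task $t$ has a known duration $d_t$, a known nonempty set of eligible volunteers, and a reward $R_t\ge0$ revealed on arrival. Rewards are independent, with known distributions.

The platform accepts or rejects each task immediately and irrevocably. An accepted task is *open* during $I_t=\{t,\dots,t+d_t-1\}$. In every period, the open tasks must be matched to distinct eligible volunteers. The matching may change freely between periods.

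The matchable sets form a transversal matroid. More generally, in the *reusable matroid problem*, a matroid on the tasks is given and the open tasks must be independent in every period. Here $\mathbf{OPT}$ is the expected reward of the best feasible set in hindsight.

## 4. Policy Design and Analysis

### 4.1. Calibrated Notification Policy

Let $\gamma=1/(2-q)$. The policy knows $q$ and the parameters of the types it sees. Its only information about the arrival distributions is one independent copy $\sigma$ of $\theta$.

Fix an optimal solution $y(\cdot)$ of (1) for every sequence, and define the hybrid sequence
$$H_t=(\theta_1,\dots,\theta_t,\sigma_{t+1},\dots,\sigma_T).$$
Let $\mathcal G_t$ be the information consisting of the unordered pairs $\{\theta_\tau,\sigma_\tau\}$ for $\tau<t$ and the ordered pairs $(\theta_\tau,\sigma_\tau)$ for $\tau\ge t$. Then $\mathcal G_t\subseteq\mathcal G_\tau$ for $\tau<t$. Given $\mathcal G_t$, the first $t-1$ pairs are oriented independently and uniformly.

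Let $A_t$ be the set of volunteers active at the start of period $t$, and put
$$\bar y_{t,U}=\mathbb E[y_{t,U}(H_t)\mid\mathcal G_t].$$
Neither $\bar y_t$ nor the conditional law of $A_t$ given $\mathcal G_t$ depends on future arrivals. The policy can compute both by averaging over the $2^{t-1}$ orientations of the past and recomputing its own behavior under each.

**Algorithm 1 (Calibrated Notification).** In period $t$:

1. Draw $U$ from $\bar y_t$ using fresh randomness.
2. Apply Lemma 1 below to $\theta_t$, $U$, and the law of $A_t$ given $\mathcal G_t$, obtaining $(z_v)_{v\in U}$.
3. Notify each $v\in U$ independently with probability $z_v$.

**Theorem 1 (Competitive Ratio of Calibrated Notification).** *Algorithm 1 is well defined and has expected reward $\frac1{2-q}\mathbb E[\mathbf{LP}(\theta)]$. It is therefore $\frac1{2-q}$-competitive.*

The proof rests on two lemmas. The first controls all three outcomes at once, however the volunteers' states are correlated.

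**Lemma 1 (Calibration).** *Fix $s$ and $U$. Let $A$ be a random set with $\beta_v:=\mathbb P(v\in A)\ge\gamma$ for every $v\in U$. There is a vector $z\in[0,1]^U$ with the following property. If $S\subseteq U$ includes each $v$ with probability $z_v$, independently of the others and of $A$, then*
$$\mathbb E[\pi_{v,o}(s,A\cap S)]\le\gamma\,\pi_{v,o}(s,U)\qquad\text{for all }v,o,$$
*with equality for $o=\mathrm{win}$.*

*Proof.* For $v\in U$ write $\pi_v=\pi_{v,\mathrm{win}}(s,U)$. Volunteer $v$ wins with probability $z_vb_v(z)$, where
$$b_v(z)=\mathbb E\big[\mathbf 1\{v\in A\}\,\pi_{v,\mathrm{win}}(s,(A\cap S)\cup\{v\})\big].$$
The function $b_v$ is continuous. Since $(A\cap S)\cup\{v\}\subseteq U$, we have $b_v(z)\ge\beta_v\pi_v$.

Define $\Psi_v(z)=\gamma\pi_v/b_v(z)$ if $\pi_v>0$, and $\Psi_v(z)=0$ otherwise. Then $\Psi$ maps the box $\prod_{v\in U}[0,\gamma/\beta_v]$ continuously into itself. By Brouwer's theorem it has a fixed point $z$, at which each $v$ wins with probability exactly $\gamma\pi_v$.

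At this point, $v$ is active and notified with probability $a_v=z_v\beta_v\le\gamma$. She declines with probability $(1-p_{v,s})a_v\le\gamma(1-p_{v,s})$. She loses with probability $p_{v,s}a_v-\gamma\pi_v\le\gamma(p_{v,s}-\pi_v)$. These are the required bounds. ∎

The policy maintains the invariant
$$\mathbb P(v\text{ has outcome }o\text{ in period }t\mid\mathcal G_t)\le\gamma\sum_U\bar y_{t,U}\,\pi_{v,o}(\theta_t,U),\tag{2}$$
with equality for $o=\mathrm{win}$.

**Lemma 2 (Probability of Being Active).** *If (2) holds in all periods before $t$, then $\mathbb P(v\in A_t\mid\mathcal G_t)\ge\gamma$ for every $v$.*

*Proof.* If $v$ is inactive in period $t$, there is exactly one period $\tau<t$ in which she had an outcome and drew $Z>t-\tau$. We condition first on $\mathcal G_\tau$, which determines $\theta_\tau$, and apply (2). Averaging down to $\mathcal G_t$ gives
$$\mathbb P(v\notin A_t\mid\mathcal G_t)\le\gamma\sum_{\tau<t}\mathbb E\Big[\sum_Uy_{\tau,U}(H_\tau)\,h_v(\theta_\tau,U,t-\tau)\,\Big|\,\mathcal G_t\Big].$$
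Swapping $\theta_i$ and $\sigma_i$ for all $i\le\tau$ preserves the conditional law given $\mathcal G_t$ and turns $H_\tau$ into $\sigma$. The right side therefore equals
$$\gamma\,\mathbb E\Big[\sum_{\tau<t}\sum_Uy_{\tau,U}(\sigma)\,h_v(\sigma_\tau,U,t-\tau)\,\Big|\,\mathcal G_t\Big].\tag{3}$$
Definition 1 gives $h_v(s,U,t-\tau)\le(1-q)h_v(s,U,t-1-\tau)$. By constraint (1) for the sequence $\sigma$ in period $t-1$, expression (3) is at most $\gamma(1-q)=1-\gamma$. ∎

*Proof of Theorem 1.* We prove (2) by induction on $t$. By Lemma 2, the hypothesis of Lemma 1 holds in Step 2. Given $\mathcal G_t$, the set $U$ is independent of $A_t$. Applying Lemma 1 and averaging over $U$ yields (2).

By the equality case of (2), the expected reward in period $t$ is
$$\gamma\,\mathbb E\Big[\sum_Uy_{t,U}(H_t)\,w_{\theta_t}\sum_v\pi_{v,\mathrm{win}}(\theta_t,U)\Big].$$
The sequence $H_t$ has the same law as $\theta$, and its $t$-th entry is $\theta_t$. Summing over $t$ gives $\gamma\,\mathbb E[\mathbf{LP}(\theta)]$. Proposition 1 completes the proof. ∎

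**Remark 1 (Computational Complexity).** We do not claim that Algorithm 1 is efficient in general. When inactivity does not depend on the outcome, as in the original model, a variant achieves $(1-\epsilon)/(2-q)$ in expected polynomial time. See Appendix B.

### 4.2. Policies for Hand-Offs and Matroids

The next guarantees use standard tools. They show that the loss established in Section 5 is at most logarithmic.

**Theorem 2 (Logarithmic Guarantees).**

*(i) If the durations lie in at most $L$ of the ranges $[2^j,2^{j+1})$, the reusable matroid problem has a $\frac1{6L}$-competitive policy. In particular, the ratio $\Omega(1/\log T)$ is always achievable.*

*(ii) The hand-off problem has a $\frac1{2+4\ln V}$-competitive policy that uses one sample and never hands off a task.*

The proof is in Appendix B.

## 5. Upper Bounds on Competitive Ratio

### 5.1. Upper Bound for Hand-Offs and Matroids

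**Theorem 3 (No Constant Ratio).** *Let $m\ge2$ be a power of two and let $L=m^2$. There is an instance of the hand-off problem on which every online policy earns at most*
$$\frac{10}{\sqrt L}\,\mathbf{OPT}.$$
*The instance has $L$ distinct durations, two eligible volunteers per task, and two-point rewards. Both $V$ and $T$ are at most $\exp(O(m^3\log m))$. The same bound holds for the graphic matroid in which each task is an edge joining its two volunteers.*

We view volunteers as vertices and tasks as edges of a multigraph. A forest can be matched to distinct endpoints by rooting each tree. Hence both versions of the constraint imply the following condition in every period:
$$\text{every vertex set }K\text{ contains both endpoints of at most }|K|\text{ open tasks.}\tag{4}$$
Our clairvoyant always keeps a forest, while our bound on online policies uses only (4). One proof therefore covers both versions.

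**The Instance.** Let $\mathbb F$ be the field with $m$ elements.

*Letters and selectors.* A *block* is a vector $b\in\mathbb F^{m+1}$, so there are $B=m^{m+1}$ blocks. A *letter* is a pair $(b,i)$ with $i\in\mathbb F$. Let $\Sigma$ be the set of all $mB$ letters.

A *selector* is an affine map $\phi:\mathbb F^{m+1}\to\mathbb F$. We identify it with the set of letters $(b,\phi(b))$, which contains one letter from each block. There are $F=mB$ selectors. A uniformly random selector contains a given letter with probability $1/m$. It contains two given letters from different blocks with probability $1/m^2$.

*Volunteers.* Each word $x\in\Sigma^L$ is a *base volunteer*. A *line in direction $\ell$* is a set of $mB$ words that agree outside coordinate $\ell$. For each direction and each line in that direction, we add $B/2$ further volunteers, called the *hubs* of that line.

*Nodes.* A *node of level $\ell$* is a sequence $\nu=(\phi_1,\dots,\phi_{\ell-1})$ of selectors, where $1\le\ell\le L+1$. Its children are its $F$ extensions by one selector, and nodes of level $L+1$ are *leaves*. The *core* of $\nu$ is
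$$K_\nu=\phi_1\times\dots\times\phi_{\ell-1}\times\Sigma^{L-\ell+1}.$$
The core of a leaf has $B^L$ volunteers.

*Tasks.* A *star of level $\ell\le L$* consists of a node $\nu$ of level $\ell$, a line in direction $\ell$ contained in $K_\nu$, and a hub of that line. The star has one task joining the hub to each word $x$ on the line. We assign this task the letter $x_\ell$ and the block of that letter. Thus a star has $B$ blocks of $m$ tasks each.

A node of level $\ell$ has
$$n_\ell=B^{\ell-1}(mB)^{L-\ell}\cdot\frac B2=\frac{m^{L-\ell}B^L}{2}$$
stars. Each task of level $\ell$ independently has reward $r_\ell$ with probability $1/m$, and reward $0$ otherwise, where
$$r_\ell=\frac1{F^{\ell-1}n_\ell}=\frac{2}{F^{\ell-1}m^{L-\ell}B^L}.$$
Write $r(S)=r_\ell$ for a star $S$ of level $\ell$. Each level has total weight one, so
$$\sum_S r(S)=L.\tag{5}$$

*Timing.* Every node receives a window of consecutive periods. A leaf's window is one period with no arrival, so its length is $W_{L+1}=1$. A node of level $\ell\le L$ has $a_\ell=mBn_\ell$ tasks, and its window consists of, in order:

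1. $a_\ell$ periods in which its tasks arrive, in any fixed order;
2. the windows of its $F$ children;
3. $a_\ell$ periods with no arrival.

The window has length $W_\ell=2a_\ell+FW_{\ell+1}$. Every task of level $\ell$ has duration $a_\ell+FW_{\ell+1}$.

An accepted task is therefore open throughout the windows of all children of its node, and it closes before its node's window ends. Consequently, the tasks open in any period belong to a single root-to-leaf path. In the period of a leaf, all accepted tasks on its path are open.

*Size.* We have $V=(mB)^L(1+\frac L{2m})$ and $T=W_1\le(2L+1)(mB)^{2L}$. Since $mB=m^{m+2}$ and $L=m^2$, these are the claimed bounds.

The analysis consists of three lemmas. The first shows that the clairvoyant can usually take an entire block from each star.

**Lemma 3 (Reward of the Clairvoyant).** *Even if the open tasks must form a forest, $\mathbf{OPT}\ge(1-1/e)\,mL$.*

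*Proof.* For each node and line, process the $B/2$ stars in turn. In each star, look for a block whose $m$ tasks all have positive reward and that no earlier star of this node and line has used. If such a block exists, choose one and accept its tasks.

At least $B/2\ge m^m$ blocks are unused. Each has all rewards positive with probability $m^{-m}$, independently of the other blocks and of earlier stars. The search therefore succeeds with probability at least $1-1/e$. By (5), the expected reward is at least $(1-1/e)mL$.

For feasibility, fix a leaf $(\phi_1,\dots,\phi_L)$ and consider the accepted tasks on its path. For a word $x$, let $\lambda(x)$ be the first $\ell$ with $x_\ell\notin\phi_\ell$, or $L+1$ if there is none. Give $x$ height $2\lambda(x)$, and give each hub in direction $\ell$ height $2\ell+1$. Charge each accepted task to its lower endpoint.

A task of level $\ell$ with base endpoint $x$ has $\lambda(x)\ge\ell$. It is charged to $x$ if $x_\ell\notin\phi_\ell$, and to its hub otherwise. We claim that each vertex is charged at most once.

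- A hub has accepted tasks from at most one block, and $\phi_\ell$ contains exactly one letter of that block.
- A word $x$ can be charged only at level $\lambda(x)$. At that level it lies on one line, and its block is used by at most one hub of that line.

The lowest vertex of a cycle would be charged twice. Hence the accepted tasks on the path form a forest. ∎

For a set of accepted tasks, call a task *paid* if it is accepted and has positive reward. Let $N_S$ be the number of paid tasks in star $S$. Let $Y_S$ be the number of blocks of $S$ that contain a paid task.

**Lemma 4 (Online Policies Gain Little per Block).** *For every online policy and every star $S$, $\mathbb E[N_S]\le2\,\mathbb E[Y_S]$.*

*Proof.* Let $t_1<\dots<t_m$ be the tasks of one block of $S$, and let $D_i$ be the event that $t_i$ is its first paid task. The number of paid tasks in the block is at most
$$\sum_i\mathbf 1_{D_i}\Big(1+\sum_{j>i}\mathbf 1\{R_{t_j}>0\}\Big).$$
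The event $D_i$ is independent of all later rewards, so the expectation is at most $2\sum_i\mathbb P(D_i)$. Summing over the blocks proves the claim. ∎

To approach the clairvoyant, an online policy must therefore use many blocks per star. The key lemma shows that all levels share one budget for doing so.

**Lemma 5 (A Common Budget for All Levels).** *Every accepted set satisfying (4) obeys*
$$\sum_S r(S)\,(Y_S-1)\le2m^2.$$

*Proof.* Fix the rewards and the accepted set. Draw a uniformly random leaf $\omega=(\phi_1,\dots,\phi_L)$.

Call a star $S$ of level $\ell$ *relevant* if its node lies on the path to $\omega$ and, for every $k>\ell$, the fixed $k$-th coordinate of its line belongs to $\phi_k$. This event does not depend on $\phi_\ell$, and its probability is
$$F^{-(\ell-1)}m^{-(L-\ell)}=r(S)\,B^L/2.\tag{6}$$

Let $J_S$ be the number of paid tasks of $S$ whose letter belongs to $\phi_\ell$. This count depends only on $\phi_\ell$. If $S$ is relevant, these $J_S$ tasks are open in the period of $\omega$, and each joins the hub of $S$ to $K_\omega$.

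Relevant stars have distinct hubs. Apply (4) to the set consisting of $K_\omega$ and the hubs of all relevant stars with $J_S\ge1$. Subtracting the number of those hubs from both sides gives
$$\sum_{S\text{ relevant}}(J_S-1)^+\le|K_\omega|=B^L.\tag{7}$$

Suppose $Y_S\ge1$. Choose one paid task from each of the $Y_S$ blocks, and let $X_i$ indicate that the letter of the $i$-th chosen task belongs to $\phi_\ell$. Then
$$(J_S-1)^+\ge X_1\sum_{i=2}^{Y_S}X_i.$$
These letters come from different blocks, so $\mathbb E[X_1X_i]=1/m^2$. Thus
$$\mathbb E[(J_S-1)^+]\ge\frac{Y_S-1}{m^2}.\tag{8}$$
This inequality also holds when $Y_S=0$.

Take expectations in (7). Relevance is independent of $J_S$, so (6) and (8) give
$$\sum_S\frac{r(S)B^L}{2}\cdot\frac{Y_S-1}{m^2}\le B^L.\qquad∎$$

*Proof of Theorem 3.* By Lemma 4, equation (5), and Lemma 5, every online policy earns
$$\sum_Sr(S)\,\mathbb E[N_S]\le2\,\mathbb E\Big[\sum_Sr(S)\,Y_S\Big]\le2(L+2m^2)=6L.$$
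By Lemma 3, its ratio is at most $\frac{6}{(1-1/e)m}<\frac{10}{\sqrt L}$. ∎

**Corollary 1 (Polylogarithmic Loss).** *The optimal competitive ratio for the hand-off problem with at most $V$ volunteers is $\Omega(1/\log V)$ and*
$$O\!\left(\Big(\frac{\log\log V}{\log V}\Big)^{1/3}\right).$$
*The same two bounds, with $T$ in place of $V$, hold for the reusable matroid problem with at most $T$ periods.*

*Proof.* The lower bounds are Theorem 2. For the upper bounds, take the largest $m$ that the size bound in Theorem 3 allows. ∎

Theorem 3 also rules out constant-selectable online contention resolution for matroids with expiring elements. Let $x_t\le1/m$ be the probability that an optimal clairvoyant accepts task $t$ with positive reward. The vector $x$ lies in the convex hull of the feasible sets. Declare each positive-reward task active with probability $mx_t$. A scheme that accepted each active task with probability at least $c$ would earn $c\cdot\mathbf{OPT}$, so $c\le10/\sqrt L$.

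### 5.2. Upper Bound for Volunteer Notification

**Proposition 2 (Tightness of Theorem 1).** *For every $q\in[0,1]$, no notification policy guarantees a ratio above $1/(2-q)$, even if it knows the distributions and observes the states.*

*Proof.* The case $q=1$ is trivial. For $q<1$ we use instance $\mathcal I_1$ of Manshadi and Rodilitz (2020). There is one volunteer, inactivity is geometric with parameter $q$, and weights are one. The first task arrives surely and has response probability $\epsilon$. The second arrives with probability $\epsilon/(1-q)$ and has response probability $1$.

An online policy earns at most $\epsilon/(1-q)$, whether or not it notifies in the first period. The clairvoyant can notify in the first period exactly when the second task will not arrive, earning $\epsilon(2-q-\epsilon)/(1-q)$. Letting $\epsilon\to0$ proves the claim. ∎

Manshadi and Rodilitz prove an upper bound of $0.334$ at $q=0$. That bound is relative to their linear program, which can exceed $\mathbf{OPT}$, so it is consistent with Theorem 1.

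## 6. Conclusion

When a task stays with its volunteer, the classical ratio of $1/2$ survives reuse, hidden states, outcome-dependent inactivity, and having only one sample. The ratio improves to exactly $1/(2-q)$ with the hazard rate. When the open tasks need only be independent in a matroid, no constant ratio survives, even with full knowledge of the distributions.

We have not determined the exact order of this loss. With $L$ durations, the optimal ratio lies between $\Omega(1/L)$ and $O(1/\sqrt L)$. We also do not know whether every matroid admits a loss polylogarithmic in its rank, independently of the horizon. Finally, an efficient implementation of the calibration step remains open.

## Appendix A. Proofs for Section 3

**Proof of Proposition 1.** Fix $\theta$. Let $y_{t,U}$ be the probability that the clairvoyant's set of active notified volunteers in period $t$ is $U$. Responses and priorities are drawn afresh, so the objective of (1) equals its expected reward.

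The sum $\sum_Uy_{\tau,U}h_v(\theta_\tau,U,t-\tau)$ is the probability that $v$ is active and notified in period $\tau$ and then draws $Z>t-\tau$. For fixed $v$ and $t$, these events are disjoint over $\tau\le t$. Hence $y$ is feasible, and averaging over $\theta$ completes the proof. ∎

## Appendix B. Proofs for Section 4

### B.1. Proof of Theorem 2(i)

We use the theorem of Kleinberg and Weinberg (2012). For any matroid with independent nonnegative weights of known distributions, revealed in a fixed order, some online rule selects an independent set whose expected weight is at least half the expected maximum.

Choose one of the $L$ ranges $[2^j,2^{j+1})$ uniformly. Divide time into consecutive segments of length $2^j$, and keep every third segment, with a uniformly random offset. In each kept segment, apply the Kleinberg–Weinberg rule to the arriving tasks whose durations lie in the chosen range. Reject all other tasks.

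The tasks accepted in one kept segment close before the next kept segment begins, so the policy is feasible. Now consider the clairvoyant's tasks from a single segment and range. They are all open in the segment's last period, so they form an independent set. Each segment and range is used with probability at least $1/(3L)$, which gives the ratio $1/(6L)$.

Durations can be truncated at $T$, so we may take $L\le1+\log_2T$. ∎

### B.2. Proof of Theorem 2(ii)

Fix the rewards. Consider the linear program without hand-offs, which has a variable $x_{t,v}\ge0$ for each eligible pair:
$$P=\max\Big\{\sum_{t,v}R_tx_{t,v}\ :\ \sum_vx_{t,v}\le1\ \ \forall t,\quad\sum_{t:\,\tau\in I_t}x_{t,v}\le1\ \ \forall v,\tau\Big\}.$$
By duality, there are numbers $u_t\ge0$ and nonnegative measures $\mu_v$ on $[T]$ such that $R_t\le u_t+\mu_v(I_t)$ for all eligible pairs. Writing $\mu=\sum_v\mu_v$ and $M=\mu([T])$, they satisfy $P=\sum_tu_t+M$.

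Let $\rho_t\in[0,1]$ be the minimum of $\mu_v(I_t)/\mu(I_t)$ over eligible $v$, with $\rho_t=0$ if $\mu(I_t)=0$. For any set $O$ that is feasible with hand-offs,
$$\sum_{t\in O}R_t\le\sum_tu_t+\int_0^1Q(\rho)\,d\rho,\qquad Q(\rho)=\sum_{t\in O:\ \rho_t>\rho}\mu(I_t).$$
At most $V$ tasks are open at once, so $Q(\rho)\le VM$.

For a second bound we use the covering argument behind the Hardy–Littlewood maximal inequality. Let $E_v$ be the union of all intervals $I$ with $\mu_v(I)>\rho\mu(I)$. A minimal subfamily with the same union covers each point at most twice, so $\mu(E_v)\le2\mu_v([T])/\rho$.

If a task with $\rho_t>\rho$ is staffed by $v$ in period $\tau$, then $\tau\in E_v$. Each volunteer staffs at most one task per period, so
$$Q(\rho)\le\sum_v\mu(E_v)\le2M/\rho.$$
Using the first bound below $\rho=1/V$ and the second above it, we obtain $\sum_{t\in O}R_t\le(1+2\ln V)P$.

Finally, view each task as a notification type with weight $R_t$. The response probability is $1$ for eligible volunteers and $0$ for the others, and the inactivity time is $d_t$. Restricting (1) to sets of size at most one shows that $\mathbf{LP}(\theta)\ge P$. Algorithm 1 then earns at least $\mathbb E[P]/2$, with each winner keeping her task. ∎

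### B.3. Details for Remark 1

Suppose $\bar G_{v,s,o}$ does not depend on $o$. Replace Step 2 by $z_v=\gamma/\beta_v$, where $\beta_v=\mathbb P(v\in A_t\mid\mathcal G_t)$.

Given $\mathcal G_t$, volunteer $v$ is then active and notified with probability exactly $\gamma\sum_{U\ni v}\bar y_{t,U}$. The proof of Lemma 2 now shows that $1-\beta_v$ equals (3), so again $\beta_v\ge\gamma$. The inequality $b_v(z)\ge\beta_v\pi_v$ from Lemma 1 shows that winning probabilities are at least their targets. The reward guarantee therefore persists.

**Sampling.** To draw $U$, reshuffle the first $t-1$ pairs and solve (1) on the resulting hybrid sequence. If $q=1$, then $z_v=1$. Otherwise write $\beta_v=1-(1-\gamma)\kappa_v$, where $\kappa_v$ is the conditional mean of the double sum in (3), divided by $1-q$. That normalized sum lies in $[0,1]$, so one fresh reshuffle produces a coin of bias $\kappa_v$.

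Repeat the following step. With probability $\gamma$, notify $v$ and stop. Otherwise flip a fresh coin of bias $\kappa_v$, and stop without notifying if it shows tails. This notifies $v$ with probability $\gamma/(1-(1-\gamma)\kappa_v)=z_v$ and takes at most two steps in expectation.

**Solving the program.** Any fixed rule that returns a feasible $(1-\epsilon)$-optimal solution of (1) suffices. The dual constraints have the form
$$\eta_t+c(U)\ge w_{\theta_t}\big(1-e^{-a(U)}\big),$$
where $c$ and $a$ are nonnegative and additive, with $a_v=-\ln(1-p_{v,\theta_t})$. Volunteers with $p_{v,\theta_t}=1$ are checked as singletons.

For the others, the knapsack scheme of Ibarra and Kim (1975), run for each choice of the largest $a_v$, lists polynomially many sets. For every $U$, the list contains a set $U'$ with $c(U')\le c(U)$ and $a(U')\ge(1-\epsilon)a(U)$. If no listed constraint is violated, concavity shows that the dual vector divided by $1-\epsilon$ is feasible.

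The ellipsoid method with this approximate separation oracle, as in Carr and Vempala (2002), generates polynomially many columns. The restriction of (1) to these columns has value at least $(1-\epsilon)\mathbf{LP}(\theta)$. ∎
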